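\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\lr}[1]{\left(#1\right)}

\begin{document}

\title{A short proof of the mixing time bound\\ for random walk on dynamical random cluster}
\author{Claude}
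\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a rate-one random walk on the open edges of the $d$-dimensional torus of side-length $n$, where each edge is updated at rate $\mu\le 1$ by the Glauber dynamics of the random cluster model with parameters $p,q$. Lelli and Stauffer proved, by a multi-scale non-Markovian coupling, that for every $q>0$ and all small $p$ the walker and the edges jointly mix in time $O(n^2/\mu)$. We give a short, self-contained proof. Its main step uses a Nash inequality to show that, for all $p$ and $q$, the joint mixing time exceeds that of the edges alone by $O(n^2/\mu)$ at most. Combined with a theorem of Gheissari and Sinclair, this step also extends the bound to the whole subcritical regime when $q\ge1$ and $d\geq 2$.
\end{abstract}

\section{Introduction}

Let $\T_n^d=(\Z/n\Z)^d$, and let $E$ be its set of $dn^d$ nearest-neighbor edges.\footnote{For $n\le2$ we keep loops and parallel edges, so that $2d$ edge-ends meet at each vertex. Removing them affects only the constants below.} A configuration $\eta\in\{0,1\}^E$ declares the edge $e$ \emph{open} if $\eta(e)=1$ and \emph{closed} otherwise. For $p\in(0,1)$ and $q>0$, the random cluster measure is
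\[
   \nu(\eta)=\frac1Z\,p^{|\eta|}(1-p)^{|E|-|\eta|}q^{\kappa(\eta)},
\]
where $|\eta|$ counts the open edges, $\kappa(\eta)$ counts the connected components of the open subgraph, and $Z$ normalizes. Under $\nu$, the conditional probability that $e$ is open given the other edges is
\begin{equation}\label{eq:update}
   r_e(\eta)=
   \begin{cases}
      p, & \text{if an open path avoiding $e$ joins the endpoints of $e$},\\[2pt]
      \frac{p}{p+(1-p)q}, & \text{otherwise}.
   \end{cases}
\end{equation}
Write $p_{\min}$ and $p_{\max}$ for the smaller and the larger of these two values.

The \emph{environment} $\{\eta_t\}_{t\ge0}$ is the Glauber dynamics for $\nu$: each edge $e$ rings at rate $\mu$, and a ring at time $t$ makes $e$ open with probability $r_e(\eta_{t-})$ and closed otherwise. The \emph{walker} $\{X_t\}_{t\geq0}$ picks, at rate $1$, one of the $2d$ edges at its position uniformly at random, and crosses it if it is open. The \emph{full system} $M_t=(X_t,\eta_t)$ is a Markov chain on $\Omega=\T_n^d\times\{0,1\}^E$. The walker's jump rates are symmetric and the edge updates are reversible for $\nu$, so the full system is reversible for
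\[
   m(x,\eta)=n^{-d}\nu(\eta).
\]
Denote its transition kernel by $P_t$, and define the mixing time
\[
   T_\mix=\inf\Big\{t\ge0\colon \max_{(x,\xi)\in\Omega}\|P_t((x,\xi),\cdot)-m\|_\TV\le\tfrac14\Big\}.
\]
The purpose of this paper is to give a short proof of the main theorem of Lelli and Stauffer~\cite[Theorem~1.1]{LS}.

\begin{theorem}\label{thm:main}
   For each $d\ge1$ and $q>0$ there is $p_0>0$ with the following property. If $p\in(0,p_0)$, then there is a constant $C=C(d,p,q)$ such that
   \[
      T_\mix\le \frac{Cn^2}{\min\{\mu,1\}}\qquad\text{for every $n\ge1$ and every $\mu>0$}.
   \]
\end{theorem}

\begin{remark}
   The arXiv version of~\cite{LS} writes the bound as $Cn^2/\mu$ for all $\mu>0$. Theorem~\ref{thm:main} gives this whenever $\mu$ stays bounded, and that is the only case in which it can hold. Indeed, for $n\ge2$ the function $(x,\eta)\mapsto\cos(2\pi x_1/n)$ has variance at least $1/2$ and Dirichlet form at most $2\pi^2/n^2$. So the relaxation time, and with it $T_\mix$, is at least an absolute constant times $n^2$, however large $\mu$ is.
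\end{remark}

\subsection{Beyond small $p$}

The environment is a Markov chain on its own. Let $Q_t$ be its transition kernel, and set
\[
   T_\env=\inf\Big\{t\ge0\colon \max_{\xi}\|Q_t(\xi,\cdot)-\nu\|_\TV\le\tfrac18\Big\}.
\]
We deduce Theorem~\ref{thm:main} from the next result, which puts no restriction on the parameters.

\begin{theorem}\label{thm:general}
   For all $d,n\ge1$, $p\in(0,1)$, $q>0$ and $\mu>0$,
   \[
      T_\mix\le T_\env+\frac{576\,d}{p_{\min}}\lr{d+\frac1\mu}n^2.
   \]
\end{theorem}

Thus small $p$ is needed only to bound $T_\env$, which we do directly in Section~\ref{sec:first}. For $q\geq1$ one can use a theorem of Gheissari and Sinclair~\cite{GS} instead, and go further. Let $p_{\mathrm c}(q,d)$ be the critical point of the random cluster model on $\Z^d$.

\begin{corollary}\label{cor:sub}
   If $d\ge2$ and $q\ge1$, then the bound in Theorem~\ref{thm:main} holds for every $p\in(0,p_{\mathrm c}(q,d))$.
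\end{corollary}

This extension was predicted in~\cite[Section~1.1]{LS}. For $\mu\le1$ it matches the lower bound of order $n^2/\mu$ in~\cite[Corollary~1.4]{LS}.

\subsection{Related works}

\emph{Random walk on dynamical percolation.} When $q=1$ the edges evolve independently. This model is due to Peres, Stauffer and Steif~\cite{PSS}, who showed that the subcritical mixing time has order $n^2/\mu$. Hermon and Sousi~\cite{HS} obtained the upper bound for all $p$, and treated general graphs, by comparing the full system with simple random walk. Their work is the closest to ours in spirit, and they suggest that such comparisons should be useful when the environment mixes faster than the walker. The mixing bounds of both papers rest on regeneration times, whose construction uses the independence of the edges. More recently, Zuo and Peres~\cite{ZP} bounded the diffusion constant on $\Z^d$ by balancing the walker's part of the Dirichlet form against the environment's part. Lemma~\ref{lem:compare} below makes a similar trade.

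\emph{Random walk on dynamical random cluster.} For $q\ne1$ those regeneration times are too rare to be of use. The proof in~\cite{LS} replaces them by a coupling of two walkers that looks into the future of the environment and is steered by a multi-scale tessellation of space-time. We know of no other proof of Theorem~\ref{thm:main}. Galanis, Goldberg and Mifsud~\cite{GGM} studied the model on random regular graphs, with $\mu$ of order at least $\log n$.

\emph{The tools used here.} Bounding heat kernels through a Nash inequality, and proving that inequality by splitting frequencies, both go back to~\cite{Nash}. For finite Markov chains, the comparison of Dirichlet forms along paths and the use of Nash inequalities were developed by Diaconis and Saloff-Coste~\cite{DS93,DS96}. Nash's method was adapted to degenerate dynamic environments by Mourrat and Otto~\cite{MO}, and to the joint process of a tagged particle and its environment by Giunti, Gu and Mourrat~\cite{GGuM}. Lemma~\ref{lem:env} is a disagreement percolation argument of a standard kind. Its ingredient, that updates which ignore the configuration confine information to small clusters, appears in Ganguly and Seo~\cite{GaS} and in the first scale of~\cite{LS}. For $q\ge1$, logarithmic mixing of the environment is known from~\cite{GaS,GS}. We prove the lemma in order to cover all $q>0$ and to keep the argument self-contained.

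\subsection{Proof overview}

There are two phases. In the first we ignore the walker and wait for the environment to mix, which for small $p$ takes time of order $(\log n)/\mu$. At a small cost in total variation we may then assume that the environment has law exactly $\nu$. The walker may still depend on it in an arbitrary way.

In the second phase we follow the density $f_t$ of $M_t$ with respect to $m$. The key observation is that the environment keeps the law $\nu$ from now on, which means that
\[
   f_t(\cdot,\eta)\ \text{ is a probability density on $\T_n^d$, for every $\eta$ and every $t$.}
\]
So the Nash inequality of the \emph{static} torus applies to each $f_t(\cdot,\eta)$ separately, and the exponentially many configurations play no role. That inequality involves all edges, open or closed. But a step across a closed edge can be made in three moves of the full system: open the edge, cross it, and close it. In the Dirichlet form this costs a factor of order $1+1/\mu$. The outcome is a differential inequality for the variance of $f_t$, which makes the variance small in time $O((1+1/\mu)n^2)$ whatever its initial value.

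\subsection{Organization of the paper}

Sections~\ref{sec:first} and~\ref{sec:second} treat the two phases and can be read in either order. Section~\ref{sec:complete} combines them to prove Theorems~\ref{thm:main} and~\ref{thm:general}. Corollary~\ref{cor:sub} is derived in Section~\ref{sec:cor}, the only place where a result on the random cluster model is quoted.

\section{First phase: mixing the environment}\label{sec:first}

\begin{lemma}[The environment mixes quickly]\label{lem:env}
   Let $L=\log(128d^2)$, and suppose that $p_{\max}\le(256d^2L)^{-1}$. Then, for every configuration $\xi$ and every integer $K\ge1$,
   \[
      \|Q_{(K+1)L/\mu}(\xi,\cdot)-\nu\|_\TV\le dn^d\,2^{-K}.
   \]
\end{lemma}

\begin{proof}
   By rescaling time, assume $\mu=1$. Give each ring an independent mark $U$, uniform on $(0,1)$, and let a ring of $e$ at time $t$ make $e$ open if and only if $U\le r_e(\eta_{t-})$. Use the same rings and marks to run two copies of the environment: $\eta_t$, started from $\xi$, and $\eta'_t$, started from an independent sample of $\nu$. Let $\Delta_k$ be the set of edges on which they differ at time $kL$. It suffices to bound $\PR(\Delta_{K+1}\ne\emptyset)$.

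   For $e\in E$ and $k\ge1$, call the pair $(e,k)$ \emph{good} if $e$ rings during $((k-1)L,kL]$ and all its marks during $((k-1)L,(k+1)L]$ exceed $p_{\max}$. Otherwise call it \emph{bad}. A mark above $p_{\max}$ closes the edge in any configuration, so
   \begin{equation}\label{eq:closed}
      \text{if $(e,k)$ is good, then $e$ is closed in both copies throughout $[kL,(k+1)L]$.}
   \end{equation}
   Each pair is bad with probability at most $e^{-L}+2Lp_{\max}\le(8d)^{-2}$. Pairs whose levels $k$ have the same parity are bad independently of one another. Among any $K$ distinct pairs, at least $K/2$ have levels of the same parity. Hence
   \begin{equation}\label{eq:bad}
      \text{any $K$ given distinct pairs are all bad with probability at most $(8d)^{-K}$.}
   \end{equation}

   Next we trace disagreements backwards in time. Call two edges \emph{adjacent} if they share an endpoint. Let $k\geq1$ and $e\in\Delta_{k+1}$. By~\eqref{eq:closed}, $(e,k)$ is bad. Let $A$ be the connected component of $e$ in the set $\{e'\colon (e',k)\text{ is bad}\}$. We claim that $A$ meets $\Delta_k$. Indeed, by~\eqref{eq:closed}, during $[kL,(k+1)L]$ and in either copy, an open path that starts at an endpoint of an edge of $A$ uses only edges of $A$. By~\eqref{eq:update}, the outcome of an update in $A$ during this interval is therefore determined by its mark and the configuration on $A$. If the copies agreed on $A$ at time $kL$, they would still agree on $A$ at time $(k+1)L$, contradicting $e\in\Delta_{k+1}$.

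   Now suppose that $\Delta_{K+1}\neq\emptyset$. Apply the claim for $k=K,K-1,\dots,1$ in turn, each time following a self-avoiding path in $A$ from the current edge of $\Delta_{k+1}$ to an edge of $\Delta_k$. This produces a sequence of at least $K$ distinct bad pairs that starts at level $K$. Each of its steps either moves to an adjacent edge on the same level, or keeps the edge and goes down one level. There are at most $4d$ choices per step, so the first $K$ pairs can be chosen in at most $dn^d(4d)^K$ ways. By~\eqref{eq:bad},
   \[
      \PR(\Delta_{K+1}\ne\emptyset)\le dn^d(4d)^K(8d)^{-K}=dn^d\,2^{-K}.\qedhere
   \]
\end{proof}

\section{Second phase: mixing the walker}\label{sec:second}

In this section $p\in(0,1)$ and $q>0$ are arbitrary. Let $\cL$ be the generator of the full system. For $f\colon\Omega\to\R$, write $\Var(f)$ for its variance under $m$, and let
\[
   \cE(f)=\frac12\sum_{a,b\in\Omega}m(a)\cL(a,b)\big(f(a)-f(b)\big)^2
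\]
be its Dirichlet form. We will compare $\cE$ with the form
\[
   \cD(f)=n^{-d}\sum_{e=xy\in E}\ \sum_{\eta}\nu(\eta)\big(f(x,\eta)-f(y,\eta)\big)^2,
\]
in which every edge counts, whether or not it is open.

\subsection{Crossing closed edges}

\begin{lemma}[Comparison]\label{lem:compare}
   For every $f\colon\Omega\to\R$,
   \[
      \cE(f)\ge\frac{p_{\min}}{2(d+1/\mu)}\,\cD(f).
   \]
\end{lemma}

\begin{proof}
   Let $\eta^e$ be the configuration $\eta$ with the edge $e$ set to open. We first note that
   \begin{equation}\label{eq:form}
   \begin{split}
      \cE(f)=n^{-d}\sum_{e=xy\in E}\ \sum_\eta\nu(\eta)\,r_e(\eta)\bigg[&\frac1{2d}\big(f(x,\eta^e)-f(y,\eta^e)\big)^2\\
      &+\mu\sum_{z\in\T_n^d}\big(f(z,\eta^e)-f(z,\eta)\big)^2\bigg].
   \end{split}
   \end{equation}
   The first term in the bracket comes from jumps of the walker across $e$. Here we used that $\sum_\eta\nu(\eta)\eta(e)F(\eta)=\sum_\eta\nu(\eta)r_e(\eta)F(\eta^e)$ for any function $F$, because $r_e$ is the conditional probability that $e$ is open. The second term comes from updates of $e$. By reversibility each such transition may be counted once, in the direction that opens $e$, where its rate is $\mu r_e(\eta)$. The configurations with $\eta(e)=1$ contribute zero to this term.

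   For an edge $e=xy$ with $x\ne y$, write
   \[
      f(x,\eta)-f(y,\eta)=\big(f(x,\eta)-f(x,\eta^e)\big)+\big(f(x,\eta^e)-f(y,\eta^e)\big)+\big(f(y,\eta^e)-f(y,\eta)\big).
   \]
   By Cauchy--Schwarz, $(a+b+c)^2\le(2d+2/\mu)\big(\mu a^2+\frac{b^2}{2d}+\mu c^2\big)$. So, keeping only the terms $z=x$ and $z=y$, the bracket in~\eqref{eq:form} is at least $\big(f(x,\eta)-f(y,\eta)\big)^2/(2d+2/\mu)$. This bound is trivial if $x=y$. The lemma follows since $r_e(\eta)\ge p_{\min}$.
\end{proof}

\subsection{A Nash inequality given the environment}

\begin{lemma}[Nash inequality]\label{lem:nash}
   Suppose that $f\colon\Omega\to[0,\infty)$ satisfies
   \begin{equation}\label{eq:fiber}
      n^{-d}\sum_{x\in\T_n^d}f(x,\eta)=1\quad\text{for every }\eta.
   \end{equation}
   Then
   \[
      \cD(f)\ge\frac{2}{9n^2}\,\Var(f)^{1+2/d}.
   \]
\end{lemma}

\begin{proof}
   Put $v=\Var(f)$; we may assume $v>0$. For $k\in\Z^d\cap(-n/2,n/2]^d$, let
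   \[
      a_k=\sum_\eta\nu(\eta)\,\Big|n^{-d}\sum_{x}f(x,\eta)\,e^{-2\pi i\,k\cdot x/n}\Big|^2.
   \]
   From~\eqref{eq:fiber} and $f\ge0$ we see that $f$ has mean $1$, that $a_0=1$, and that $a_k\le1$ for all $k$. Parseval's identity in the variable $x$, averaged over $\eta$, gives
   \[
      v=\sum_{k\ne0}a_k
      \qquad\text{and}\qquad
      \cD(f)=\sum_ka_k\sum_{j=1}^d4\sin^2\lr{\frac{\pi k_j}{n}}\ge\frac{16}{n^2}\sum_k\|k\|_\infty^2\,a_k,
   \]
   where we used $|\sin\theta|\ge2|\theta|/\pi$ for $|\theta|\le\pi/2$. For any real $R>0$, at most $(3R)^d$ nonzero integer vectors satisfy $\|k\|_\infty\le R$; in particular there are none if $R<1$. Splitting the sum for $v$ at $R$ yields
   \[
      v\le(3R)^d+\frac{n^2}{16R^2}\,\cD(f).
   \]
   Choose $R$ so that $(3R)^d=v/2$. Then
   \[
      \cD(f)\ge\frac{8R^2v}{n^2}=\frac{8}{9\cdot2^{2/d}}\,\frac{v^{1+2/d}}{n^2}\ge\frac{2}{9n^2}\,v^{1+2/d}.\qedhere
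   \]
\end{proof}

\subsection{Concluding the second phase}

\begin{lemma}[Mixing from a stationary environment]\label{lem:decay}
   Let $\rho$ be any probability measure on $\Omega$ whose environment marginal is $\nu$. Then, for all $t>0$,
   \[
      \|\rho P_t-m\|_\TV\le\frac12\lr{\frac{9d\,(d+1/\mu)\,n^2}{4p_{\min}\,t}}^{d/4}.
   \]
\end{lemma}

\begin{proof}
   Let $f_t$ be the density of $\rho P_t$ with respect to $m$, and let $v(t)=\Var(f_t)$. The rates of the environment do not depend on the walker, so the environment marginal of $\rho P_t$ is $\nu Q_t=\nu$. This says exactly that $f_t$ satisfies~\eqref{eq:fiber} for all $t\geq0$.

   By reversibility, $\partial_tf_t=\cL f_t$, and so $v'(t)=-2\cE(f_t)$. Lemmas~\ref{lem:compare} and~\ref{lem:nash} now give
   \[
      v'(t)\le-\beta\,v(t)^{1+2/d},\qquad\text{where }\ \beta=\frac{2p_{\min}}{9(d+1/\mu)n^2}.
   \]
   Thus $v$ is non-increasing, and $(v^{-2/d})'\ge2\beta/d$ as long as $v$ is positive. Integrating, we get $v(t)\le\big(\frac{d}{2\beta t}\big)^{d/2}$. Finally, $\|\rho P_t-m\|_\TV\le\frac12\sqrt{v(t)}$ by Cauchy--Schwarz.
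\end{proof}

\section{Completing the proof of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
   Start the full system from any state $(x_0,\xi)$, and let $\lambda$ be its law at time $s=T_\env$. Write $\lambda(x,\eta)=Q_s(\xi,\eta)\,h(x\mid\eta)$, where $h(\cdot\mid\eta)$ is the conditional law of the walker given $\eta_s=\eta$, chosen arbitrarily if $Q_s(\xi,\eta)=0$. Define
   \[
      \rho(x,\eta)=\nu(\eta)\,h(x\mid\eta).
   \]
   Then $\rho$ has environment marginal $\nu$, and $\|\lambda-\rho\|_\TV=\|Q_s(\xi,\cdot)-\nu\|_\TV\le\frac18$. Take $t=576\,d\,(d+1/\mu)\,n^2/p_{\min}$. Since $P_t$ does not increase total variation distance, Lemma~\ref{lem:decay} gives
   \[
      \|\lambda P_t-m\|_\TV\le\|\lambda-\rho\|_\TV+\|\rho P_t-m\|_\TV\le\frac18+\frac12\cdot256^{-d/4}\le\frac14.
   \]
   Hence $T_\mix\le s+t$.
\end{proof}

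\begin{proof}[Proof of Theorem~\ref{thm:main}]
   Let $L=\log(128d^2)$ and $p_0=\min\{1,q\}/(256d^2L)$. Since $p_{\max}\le p/\min\{1,q\}$, Lemma~\ref{lem:env} applies whenever $p<p_0$. Taking $K=\lceil\log_2(8dn^d)\rceil$ in that lemma, we obtain
   \[
      T_\env\le\frac{(K+1)L}{\mu}\le\frac{7dL\,n^2}{\mu}\qquad\text{for all }n\ge1.
   \]
   Theorem~\ref{thm:general} then gives the result with $C=7dL+576\,d(d+1)/p_{\min}$.
\end{proof}

\section{Proof of Corollary~\ref{cor:sub}}\label{sec:cor}

Consider the discrete-time chain that, at each step, updates one uniformly chosen edge of $\T_n^d$ according to~\eqref{eq:update}. Gheissari and Sinclair~\cite[Theorem~1.1 and the corollary following it]{GS} proved that, for fixed $d\ge2$, $q\ge1$ and $p<p_{\mathrm c}(q,d)$, its worst-case total variation mixing time is $O(n^d\log n)$.

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
   By the result just quoted and submultiplicativity, there is $\tau=O(n^d\log(2n))$ such that the discrete-time chain is within $1/16$ of $\nu$ after $\tau$ or more steps, from any initial configuration. By time $s=(2\tau+64)/(\mu|E|)$, the environment has made a Poisson number of such steps, with mean $2\tau+64$. By Chebyshev's inequality, this number is below $\tau$ with probability at most $4/(2\tau+64)\le1/16$. Therefore $T_\env\le s=O(\log(2n)/\mu)$, and Theorem~\ref{thm:general} completes the proof.
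\end{proof}

\begin{thebibliography}{99}

\bibitem{DS93}
P.~Diaconis and L.~Saloff-Coste.
Comparison theorems for reversible Markov chains.
\emph{Ann. Appl. Probab.} 3 (1993), 696--730.

\bibitem{DS96}
P.~Diaconis and L.~Saloff-Coste.
Nash inequalities for finite Markov chains.
\emph{J. Theoret. Probab.} 9 (1996), 459--510.

\bibitem{GGM}
A.~Galanis, L.~A. Goldberg and X.~Mifsud.
Logarithmic mixing of random walks on dynamical random cluster models.
arXiv:2605.06511.

\bibitem{GaS}
S.~Ganguly and I.~Seo.
Information percolation and cutoff for the random-cluster model.
\emph{Random Structures Algorithms} 57 (2020). arXiv:1812.01538.

\bibitem{GS}
R.~Gheissari and A.~Sinclair.
Spatial mixing and the random-cluster dynamics on lattices.
\emph{Random Structures Algorithms} 64 (2024). arXiv:2207.11195.

\bibitem{GGuM}
A.~Giunti, Y.~Gu and J.-C. Mourrat.
Heat kernel upper bounds for interacting particle systems.
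\emph{Ann. Probab.} 47 (2019). arXiv:1609.02527.

\bibitem{HS}
J.~Hermon and P.~Sousi.
A comparison principle for random walk on dynamical percolation.
\emph{Ann. Probab.} 48 (2020). arXiv:1902.02770.

\bibitem{LS}
A.~Lelli and A.~Stauffer.
Mixing time of random walk on dynamical random cluster.
\emph{Probab. Theory Related Fields} 189 (2024), 981--1043. arXiv:2209.03227.

\bibitem{MO}
J.-C. Mourrat and F.~Otto.
Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments.
\emph{J. Funct. Anal.} 270 (2016). arXiv:1503.08280.

\bibitem{Nash}
J.~Nash.
Continuity of solutions of parabolic and elliptic equations.
\emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{PSS}
Y.~Peres, A.~Stauffer and J.~E. Steif.
Random walks on dynamical percolation: mixing times, mean squared displacement and hitting times.
\emph{Probab. Theory Related Fields} 162 (2015), 487--530.

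\bibitem{ZP}
J.~Zuo and Y.~Peres.
Sharp diffusivity bounds for random walk on dynamical percolation in high dimensions.
arXiv:2612.47879.

\end{thebibliography}
\end{document}
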